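\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem{question}{Question}
\newtheorem{mainthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{On Knot Complements in Surface Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The oriented knot complement conjecture predicts that a knot in a closed 3-manifold can be recovered from its oriented exterior. We study it for surface bundles over the circle with first Betti number one. We first show that a nontrivial knot in such a bundle has at most one nontrivial surgery that returns the bundle, and that this can only be an integral surgery on a knot with a one-crossing diagram on a fiber. We then exclude this possibility when the fiber has genus at most two, when the monodromy is periodic, and when the Alexander polynomial satisfies a generic condition. In particular, the conjecture holds for almost every mapping torus of a closed surface of any given genus at least two.
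\end{abstract}

\maketitle

\section{Introduction}

How much does the exterior of a knot remember about the knot? In $S^3$ it remembers everything, by the theorem of Gordon and Luecke \cite{GL89}. In a general closed oriented 3-manifold $Y$, we say that $K$ is \textit{determined by its complement} if every knot whose exterior is orientation-preservingly homeomorphic to that of $K$ is the image of $K$ under an orientation-preserving homeomorphism of $Y$. This holds whenever $K$ has no \textit{cosmetic surgery}, that is, no nontrivial surgery whose result is $Y$ as an oriented manifold. Gordon \cite{Go91} conjectured that the following question has a positive answer; see \cite{Ki97}.

\begin{problem*}[Kirby Problem 1.81(D)]
Let $K$ be a knot in a closed oriented 3-manifold whose exterior is irreducible and is not a solid torus. Is $K$ determined by its complement?
\end{problem*}

Several positive results restrict the knot. They cover null-homologous knots in L-spaces \cite{Gai18}, null-homotopic knots (see \cite[Section 1.2]{Le26} for references), and knots in rational homology spheres whose homology class is nonzero and isotropic \cite{Le26}. For knots in $S^3$, a proof of the stronger purely cosmetic surgery conjecture has recently appeared \cite{OA26}. On the other hand, Ren \cite{Re26} has disproved its analogues for orientation-reversing homeomorphisms and for manifolds with several cusps.

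Less is known if one fixes $Y$ and asks about all of its knots. The answer is positive when $\pi_1(Y)$ is finite, by Lee \cite{Le26}, and when $Y$ is a circle bundle over a surface of genus at least two, by Cremaschi and Yarmola \cite{CY24}. We know of no earlier result that covers all knots in even one hyperbolic manifold with positive first Betti number. We will prove such a result for almost all manifolds that fiber over the circle.

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 1$, and $Y_\varphi$ is the mapping torus of $\varphi\in\Mod(\Sigma)$. We write $\Delta_\varphi$ for the characteristic polynomial of $\varphi$ on $H_1(\Sigma;\Q)$, which is the Alexander polynomial of the fibration. Thus $b_1(Y_\varphi)=1$ exactly when $\Delta_\varphi(1)\neq0$. A knot is \textit{nontrivial} if it does not bound a disk. Our first theorem needs no further hypothesis on the monodromy.

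\begin{mainthm}\label{ThmA}
Suppose $b_1(Y_\varphi)=1$, and let $K\subset Y_\varphi$ be a nontrivial knot. Then $K$ has at most one cosmetic surgery. If it has one, then the surgery is integral, and $K$ is isotopic to a knot in a neighborhood of a fiber whose projection to that fiber has exactly one crossing.
\end{mainthm}

For a polynomial $f$, put $f^*(t)=t^{\deg f}f(t^{-1})$. Let $\lambda_1,\dots,\lambda_{2g}$ be the roots of $\Delta_\varphi$, listed with multiplicity. We call $\Delta_\varphi$ \textit{non-resonant} if
\begin{enumerate}[(R1)]
\item there is no nonconstant $f\in\Q[t]$ such that $ff^*$ divides $\Delta_\varphi$, and
\item $\lambda_i\lambda_j\lambda_k\neq1$ whenever $i<j<k$.
\end{enumerate}
Our main result is the following.

\begin{mainthm}\label{ThmB}
Suppose $b_1(Y_\varphi)=1$ and one of the following holds:
\begin{enumerate}[i.]
\item $g\leq2$,
\item $\varphi$ has finite order,
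\item $\Delta_\varphi$ is non-resonant.
\end{enumerate}
Then no nontrivial knot in $Y_\varphi$ has a cosmetic surgery, and every knot in $Y_\varphi$ is determined by its complement.
\end{mainthm}

Case $i$ includes every torus bundle with Sol geometry and the 0-surgery on every fibered knot of genus two in $S^3$. Case $iii$ is the generic one.

\begin{corollary}\label{Cor1}
Fix $g\geq2$ and a finite symmetric generating set of $\Mod(\Sigma)$ containing the identity. Let $\varphi_n$ be the $n$th step of the associated random walk. With probability tending to $1$, the manifold $Y_{\varphi_n}$ is hyperbolic and all of its knots are determined by their complements.
\end{corollary}

The proof has a parallel in K\"ose's work on amphichiral symmetric unions \cite{Ko21}. She compares two Dehn fillings that agree outside one piece of their JSJ-decompositions. Any homeomorphism between them has to respect that piece, and its Euler number records an amount of twisting that the rest of the manifold cannot absorb. In our setting the fiber takes the place of the JSJ-tori. Theorems of Gabai \cite{Ga87} and Ni \cite{Ni11} confine the twisting to an annulus or a pair of pants in the fiber. We then measure it by three substitutes for the Euler number: the Chern number $c_1^2$ of a Lefschetz fibration, the abelianization of the genus two mapping class group, and Morita's core of the Casson invariant.

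The combination of Gabai's theorem with symplectic obstructions is due to Kalfagianni \cite{Ka12}, who used it to rule out cosmetic crossing changes on fibered knots; see also \cite{Ro19}. Her obstruction is Kotschick's theorem \cite{Kot04} that a nontrivial power of a Dehn twist is not a commutator. We need a variant that allows the homeomorphism to reverse the base circle. The twisting in a pair of pants involves Dehn twists of both signs, so it does not give a Lefschetz fibration and calls for different obstructions.

We do not settle Problem 1.81(D) in general, nor for all surface bundles. Bundles with $b_1\geq2$ are not treated. For those with $b_1=1$, what remains is equivalent to Question \ref{Q1} below.

\subsection*{Organization}
Section \ref{S2} turns a cosmetic surgery into a relation in the mapping class group, which has one of two types. Section \ref{S3} excludes the first type and proves Theorem \ref{ThmA}. Section \ref{S4} treats the second type and proves Theorem \ref{ThmB} and Corollary \ref{Cor1}.

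\section{Definitions and the set up}\label{S2}

\subsection{Surface bundles}
The symbol $\cong$ stands for an orientation-preserving homeomorphism. The group $\Mod(\Sigma)$ consists of orientation-preserving classes, and $t_c$ is the right-handed Dehn twist about $c$. If $h$ is a homeomorphism of $\Sigma$ of degree $\varepsilon=\pm1$, then $ht_ch^{-1}=t_{h(c)}^{\varepsilon}$. We write $H=H_1(\Sigma;\Q)$ and denote its intersection form by $\langle\cdot,\cdot\rangle$. For $v\in H$, let $T_v(x)=x+\langle x,v\rangle v$. We fix the sign of the form so that $t_c$ acts as $T_{[c]}$.

The manifold $Y_\varphi$ is irreducible, and its fiber minimizes the Thurston norm. Any connected surface of genus $g$ homologous to the fiber is isotopic to it \cite{Th86}. When $b_1=1$, the fiber class is unique up to sign, so every homeomorphism between two such bundles can be made fiber-preserving. An orientation-preserving one reverses the base exactly when it reverses the fiber. This gives the following standard fact.

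\begin{lemma}\label{Lconj}
If $b_1(Y_\varphi)=1$ and $Y_{\varphi'}\cong Y_\varphi$ with $\varphi'\in\Mod(\Sigma)$, then $\varphi'=h\varphi^\varepsilon h^{-1}$ for a homeomorphism $h$ of $\Sigma$ of degree $\varepsilon=\pm1$.
\end{lemma}

\subsection{Dehn fillings and the fiber}
Let $M$ be a compact oriented 3-manifold whose boundary is a torus, and let $M(\gamma)$ be its filling along the slope $\gamma$. The \textit{rational longitude} $\lambda_M$ is the unique slope that vanishes in $H_1(M;\Q)$. We have $b_1(M(\lambda_M))=b_1(M)$, while $b_1(M(\gamma))=b_1(M)-1$ for all other slopes.

We rely on the following two theorems.

\begin{theorem}[{\cite[Corollary 2.4]{Ga87}}]\label{ThmGabai}
Suppose $M$ is irreducible. Let $S\subset M$ be a closed, connected, non-separating incompressible surface that minimizes the Thurston norm in its class in $H_2(M,\partial M)$. Then $S$ is norm-minimizing in $M(\gamma)$ for all slopes $\gamma$ with at most one exception.
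\end{theorem}

Suppose a surgery on a knot in $\Sigma\times[0,1]$ produces a product again. The two product structures give two identifications of the bottom with the top. Their difference is the \textit{induced mapping class}.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 1.4]{Ni11}}]\label{ThmNi}
Suppose a nontrivial surgery on $K\subset\Sigma\times[0,1]$ yields a manifold homeomorphic to $\Sigma\times[0,1]$. After an isotopy of $K$, one of the following holds.
\begin{enumerate}[1.]
\item $K$ is a simple closed curve $c$ in a level surface, and the induced mapping class is $t_c^n$ for some $n\neq0$.
\item The projection of $K$ to $\Sigma$ has one crossing, the surgery slope is the blackboard framing, and the induced mapping class is $(t_a^2t_b^2t_c^{-1})^{\pm1}$. Here $a,b,c$ are the boundary curves of a regular neighborhood of the projection, and $a,b$ are parallel to its two lobes.
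\end{enumerate}
\end{theorem}

\begin{definition}
A mapping class $w$ has \textit{type I} if $w=t_c^n$ with $c$ essential and $n\neq0$. It has \textit{type II} if $w=(t_a^2t_b^2t_c^{-1})^{\pm1}$, where $a,b,c$ are essential and bound an embedded pair of pants.
\end{definition}

\begin{proposition}\label{PropRel}
Suppose $b_1(Y_\varphi)=1$ and a nontrivial knot $K\subset Y_\varphi$ has a cosmetic surgery. Then the exterior of $K$ is irreducible, and
\begin{equation}\label{rel}
\varphi w=h\varphi^\varepsilon h^{-1}
\end{equation}
for some $w$ of type I or II and some homeomorphism $h$ of degree $\varepsilon=\pm1$. If $w$ has type II, then $K$ and the surgery are as in the second case of Theorem \ref{ThmNi}.
\end{proposition}

\begin{proof}
If $K$ lies in a ball, the surgery yields the connected sum of $Y_\varphi$ with a nontrivial surgery on a nontrivial knot in $S^3$. This is not $Y_\varphi$, by \cite{GL89}. So $K$ lies in no ball, and its exterior $M$ is irreducible.

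Let $\alpha\neq\beta$ be the meridian and the surgery slope. The two fillings have the same first Betti number, so neither slope is $\lambda_M$. A class in $H^1(M;\Z)$ that vanishes on $\alpha$ or on $\beta$ therefore vanishes on all of $\partial M$. Hence $H^1(M(\alpha);\Z)$ and $H^1(M(\beta);\Z)$ are both identified with the group of classes vanishing on $\partial M$. Let $\xi$ generate this infinite cyclic group.

Choose a norm-minimizing surface dual to $\xi$. Since $\xi$ vanishes on $\partial M$, we may take it to be closed. Each of its components is dual to a multiple of $\xi$, and this multiple is $0$ or $\pm\xi$ because the component is connected. Thus some component $S$ is itself a norm-minimizing surface dual to $\xi$. As $M$ is irreducible, $S$ is not a sphere and is incompressible.

By Theorem \ref{ThmGabai}, $S$ is norm-minimizing in at least one of $M(\alpha)$ and $M(\beta)$. Both are homeomorphic to $Y_\varphi$, and in both $S$ represents the fiber class up to sign. So $S$ has genus $g$. It follows that $S$ is a fiber in \emph{both} fillings. Cutting along $S$, we may apply Theorem \ref{ThmNi}, and we find that $M(\beta)\cong Y_{\varphi w}$ with $w$ of one of the forms listed there. Lemma \ref{Lconj} now gives \eqref{rel}.

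It remains to consider inessential curves. In the first case of Theorem \ref{ThmNi}, $c$ is essential because $K$ lies in no ball. In the second case, if two of $a,b,c$ are inessential, then the pair of pants lies in a disk and $K$ lies in a ball. If exactly one is inessential, then the other two are isotopic, and $w$ is a twist about an essential curve with exponent $\pm1$ or $\pm4$. Then $w$ has type I. Otherwise it has type II.
\end{proof}

Applying $h$ twice removes the sign $\varepsilon$ from \eqref{rel}.

\begin{lemma}\label{Ltwice}
Suppose \eqref{rel} holds with $w$ of type I or II, and put $y=h^2\in\Mod(\Sigma)$. Then
\[
\varphi\, w\,w'=y\varphi y^{-1},
\]
where $w'$ is obtained from $w$ by replacing its curves with their images under a homeomorphism of $\Sigma$ and keeping the exponents.
\end{lemma}

\begin{proof}
If $\varepsilon=1$, then $y\varphi y^{-1}=h(\varphi w)h^{-1}=(\varphi w)(hwh^{-1})$, and we take $w'=hwh^{-1}$. If $\varepsilon=-1$, then
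\[
y\varphi y^{-1}=h(\varphi w)^{-1}h^{-1}=(hw^{-1}h^{-1})(\varphi w).
\]
We take $w'=(\varphi w)^{-1}(hw^{-1}h^{-1})(\varphi w)$. The exponents are unchanged, since $w$ is a product of commuting twists and $ht_c^{-1}h^{-1}=t_{h(c)}$.
\end{proof}

\subsection{The action on homology}
A class $w$ of either type acts on $H$ as $T_v^m$ with $m\neq0$. For type I, take $v=[c]$ and $m=n$. For type II, orient $a,b,c$ as the boundary of the pair of pants, so that $[a]+[b]+[c]=0$. The three curves are disjoint, and
\[
2\langle x,a\rangle a+2\langle x,b\rangle b-\langle x,a+b\rangle(a+b)=\langle x,a-b\rangle(a-b).
\]
So we may take $v=[a]-[b]$ and $m=\pm1$.

A symplectic matrix has the same characteristic polynomial as its inverse. Hence \eqref{rel} implies $\Delta_{\varphi w}=\Delta_\varphi$, and the next lemma applies.

\begin{lemma}\label{Liso}
Let $A$ be a symplectic automorphism of $H$, let $v\in H$, and let $m\neq0$. Suppose $A$ and $AT_v^m$ have the same characteristic polynomial. Then the $A$-invariant subspace $V$ generated by $v$ is isotropic. If $f$ is the characteristic polynomial of $A|_V$, then $ff^*$ divides that of $A$.
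\end{lemma}

\begin{proof}
The map $AT_v^m-A$ sends $x$ to $m\langle x,v\rangle Av$, so it has rank at most one. Thus, for large $t$,
\[
\det(t-AT_v^m)=\det(t-A)\Big(1-m\sum_{j\geq1}t^{-j}\langle A^jv,v\rangle\Big).
\]
It follows that $\langle A^jv,v\rangle=0$ for all $j\geq 0$. Since $A$ preserves the form, $V$ is isotropic. Now $V\subset V^\perp$, and $H/V^\perp$ is dual to $V$. The characteristic polynomial of $A$ on $H/V^\perp$ is therefore a constant multiple of $f^*$.
\end{proof}

\section{The case where the twisting lies in an annulus}\label{S3}

In this section we show that $w$ cannot have type I. The obstruction is the following consequence of Seiberg--Witten theory.

\subsection{Lefschetz fibrations over the torus}

\begin{theorem}[\cite{Li00}, \cite{EK01}]\label{ThmLF}
Let $X\to T^2$ be a Lefschetz fibration with fiber genus at least two, all of whose vanishing cycles are essential in the fiber. Then $2\chi(X)+3\sigma(X)\geq0$.
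\end{theorem}

To use it we need a signature, which Lemma \ref{Liso} lets us compute.

\begin{lemma}\label{Lsig}
Let $\psi\in\Mod(\Sigma)$ satisfy $\Delta_\psi(1)\neq0$. Suppose $\Delta_{\psi t_c^n}=\Delta_\psi$ for some curve $c$ and some $n>0$. Let $W$ be obtained from $Y_\psi\times[0,1]$ by attaching 2-handles along copies of $c$ in $n$ distinct fibers, each with framing $-1$ relative to the fiber. Then $\sigma(W)=-n$.
\end{lemma}

\begin{proof}
Put $v=[c]$ and $u=(\psi_*-1)^{-1}v$. The vector $u$ lies in the isotropic subspace $V$ of Lemma \ref{Liso}, so $\langle u,v\rangle=0$.

A copy of $c$ bounds a rational 2-chain in $Y_\psi$ made of three parts: the cycle $u$ swept once around the base, a vertical annulus over $c$, and a chain in one fiber. A copy of $c$ in any other fiber meets this chain with algebraic intersection number $\pm\langle u,v\rangle=0$. Hence the attaching circles are rationally null-homologous, their pairwise linking numbers vanish, and each has linking number zero with its fiber push-off.

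We have $H_2(W;\Q)=H_2(Y_\psi;\Q)\oplus\Q^n$. The first summand lies in the radical of the intersection form, and on the second the form is minus the identity.
\end{proof}

\begin{proposition}\label{PropI}
If $\Delta_\varphi(1)\neq0$, then \eqref{rel} has no solution with $w$ of type I.
\end{proposition}

\begin{proof}
Suppose $w=t_c^n$ is a solution. Exchanging the roles of $\varphi$ and $\varphi w$ if necessary, we may assume $n>0$.

First let $g\geq2$. By Lemma \ref{Ltwice}, $\varphi t_c^nt_{c'}^n=y\varphi y^{-1}$ for an essential curve $c'$. Starting from $Y_\varphi$, attach $n$ Lefschetz handles along $c$ and then $n$ along $c'$. This gives a Lefschetz fibration over an annulus whose two boundary monodromies are conjugate by $y$. Gluing the ends gives a Lefschetz fibration $X\to T^2$ with $2n$ critical points, so $\chi(X)=2n$.

The three classes $\varphi$, $\varphi t_c^n$ and $\varphi t_c^nt_{c'}^n$ have the same characteristic polynomial. Thus $X$ is the union of two cobordisms of the kind in Lemma \ref{Lsig}, glued along closed 3-manifolds. By Novikov additivity, $\sigma(X)=-2n$. Then
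\[
2\chi(X)+3\sigma(X)=-2n<0,
\]
which contradicts Theorem \ref{ThmLF}.

Now let $g=1$, and put $v=[c]\neq0$. By Lemma \ref{Liso}, $v$ is an eigenvector of $\varphi_*$. Its eigenvalue is $-1$, since $\Delta_\varphi(1)\neq0$. Hence $\varphi_*=-T_v^k$ for some $k\in\Z$, and \eqref{rel} reads $T_v^{k+n}=T_{h_*v}^{k}$. Both $v$ and $h_*v$ are primitive, so $k+n=k$. This contradicts $n\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
By Propositions \ref{PropRel} and \ref{PropI}, any cosmetic surgery on $K$ is an integral surgery on a one-crossing knot. It remains to show that there is at most one.

Let $M$ be the exterior of $K$ and $\alpha$ its meridian. Suppose $\beta\neq\beta'$ are both cosmetic slopes. Since $M$ is irreducible, the core of the filling $M(\beta)\cong Y_\varphi$ is a nontrivial knot. The slope $\beta'$ is cosmetic for this knot as well. So $\alpha,\beta,\beta'$ have pairwise distance one, and we may orient them so that $\beta'=\alpha+\beta$.

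For $\gamma\neq\lambda_M$, the order of the torsion subgroup of $H_1(M(\gamma);\Z)$ is a fixed positive multiple of $|\gamma\cdot\lambda_M|$. Indeed, $\lambda_M$ is torsion in $H_1(M;\Z)$, so modulo torsion $\gamma$ is $\gamma\cdot\lambda_M$ times a fixed nonzero class. Therefore
\[
|\alpha\cdot\lambda_M|=|\beta\cdot\lambda_M|=|(\alpha+\beta)\cdot\lambda_M|\neq0,
\]
which is impossible. \qed

\section{The case where the twisting lies in a pair of pants}\label{S4}

In this section $w$ has type II. A pair of pants in a torus always has an inessential boundary curve, so $g\geq2$. We will prove the following.

\begin{theorem}\label{ThmC}
Under the hypotheses of Theorem \ref{ThmB}, the relation \eqref{rel} has no solution with $w$ of type II.
\end{theorem}

In genus two, a count of twists suffices. In higher genus we first show that $a,b,c$ are separating, and we then count twists with weights that depend on how the curves split the genus.

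\subsection{Genus two}
The abelianization of $\Mod(\Sigma)$ for $g=2$ is $\Z/10$. A twist about a non-separating curve maps to $1$. By the chain relation, a twist about an essential separating curve maps to $12=2$; see \cite[Sections 4.4 and 5.1]{FM12}.

\begin{lemma}\label{Lgenus2}
If $g=2$, then \eqref{rel} has no solution with $w$ of type II.
\end{lemma}

\begin{proof}
Conjugation by $h$ acts on $\Z/10$ as multiplication by $\varepsilon$. So $h\varphi^\varepsilon h^{-1}$ has the same image as $\varphi$, and \eqref{rel} forces $w$ to map to zero.

At most one of $a,b,c$ separates. Otherwise all three would, and they would cut off three subsurfaces of positive genus. Up to sign, the image of $w$ is $2+2-1=3$ if none separates, $2+2-2=2$ if $c$ separates, and $4+2-1=5$ if $a$ or $b$ separates. None of these is zero in $\Z/10$.
\end{proof}

\subsection{Commutators in the Johnson kernel}
Now let $g\geq3$. Let $\mathcal K\subset\Mod(\Sigma)$ be the normal subgroup generated by twists about separating curves, and put $\Gamma=\Mod(\Sigma)/\mathcal K$. By Johnson \cite{Jo80,Jo85}, there is an extension
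\[
1\longrightarrow U\longrightarrow\Gamma\longrightarrow\Sp(2g,\Z)\longrightarrow1,
\]
where $U$ is free abelian and $U_\Q=U\otimes\Q$ is isomorphic to $\Lambda^3H/H$ as an $\Sp(2g,\Z)$-module.

\begin{theorem}[{\cite[Section 5]{Mo91}}]\label{ThmMorita}
There is a homomorphism $d:\mathcal K\to\Z$, invariant under conjugation by $\Mod(\Sigma)$, such that $d(t_c)=k(g-k)$ whenever $c$ separates $\Sigma$ into subsurfaces of genus $k$ and $g-k$.
\end{theorem}

We also use the fact that $H^2(\Sp(2g,\Z);\Q)$ is spanned by Meyer's signature class for $g\geq3$; see \cite{Me73,BCRR18}. This class is bounded, so it vanishes on every map of a torus. Hence every homomorphism $\Z^2\to\Sp(2g,\Z)$ induces the zero map on $H_2(\,\cdot\,;\Q)$.

\begin{lemma}\label{Lcomm}
Let $x,y\in\Mod(\Sigma)$ satisfy $[x,y]\in\mathcal K$. Suppose that $x$ has finite order, or that $x_*-1$ is invertible on $U_\Q$. Then $d([x,y])=0$.
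\end{lemma}

\begin{proof}
The images $\bar x,\bar y\in\Gamma$ commute, so they define a homomorphism $\Z^2\to\Gamma$. Let $\theta\in H_2(\Gamma;\Z)$ be the image of the fundamental class of the torus. In the five-term exact sequence, the map
\[
H_2(\Gamma;\Z)\longrightarrow\mathcal K/[\Mod(\Sigma),\mathcal K]
\]
sends $\pm\theta$ to the class of $[x,y]$. The homomorphism $d$ factors through the target. So it suffices to show that $\theta$ vanishes in $H_2(\Gamma;\Q)$.

If $x$ has order $N$, then $\Z^2\to\Gamma$ factors through $\Z/N\times\Z$. This group has trivial second rational homology, and we are done.

Suppose instead that $x_*-1$ is invertible on $U_\Q$. Push the extension out along $U\to U_\Q$ to obtain a group $\Gamma_\Q\supset\Gamma$. The inclusion $U\to U_\Q$ is an isomorphism on rational homology. Comparing Hochschild--Serre spectral sequences, so is $\Gamma\to\Gamma_\Q$. The central element $-I\in\Sp(2g,\Z)$ acts on $U_\Q$ by $-1$, so $H^2(\Sp(2g,\Z);U_\Q)=0$. Hence
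\[
\Gamma_\Q\cong U_\Q\rtimes\Sp(2g,\Z).
\]

Write $\bar x=(u,A)$. After conjugating the pair $\bar x,\bar y$ by $(A-1)^{-1}u\in U_\Q$, we have $\bar x=(0,A)$. If now $\bar y=(u',B)$, then commutation gives $Au'=u'$, so $u'=0$. Thus the homomorphism $\Z^2\to\Gamma_\Q$ is conjugate to one that factors through $\Sp(2g,\Z)$. By the fact recalled above, it is zero on $H_2(\,\cdot\,;\Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}
By Lemma \ref{Lgenus2}, we may assume that $g\geq3$ and that hypothesis $ii$ or $iii$ holds. Suppose $w$ is a solution. Recall that $w_*=T_v^m$, where $v=[a]-[b]$ and $m=\pm1$.

\smallskip
\noindent\textbf{The class $v$ is zero.}
Under $iii$, this follows from Lemma \ref{Liso} and (R1). Under $ii$, let $\varphi^N=1$. Then $(\varphi w)^N=1$ by \eqref{rel}, so
\[
1=(\varphi_*T_v^m)^N=T_{\varphi_*v}^m\,T_{\varphi_*^2v}^m\cdots T_{\varphi_*^Nv}^m.
\]
By Lemma \ref{Liso}, the vectors $\varphi_*^jv$ are pairwise orthogonal. The last equation therefore says that
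\[
\sum_{j=1}^N\langle x,\varphi_*^jv\rangle\,\varphi_*^jv=0\qquad\text{for all }x\in H.
\]
Pairing with $x$ gives $\sum_j\langle x,\varphi_*^jv\rangle^2=0$. As this holds for every $x$, we get $v=0$.

\smallskip
\noindent\textbf{The value $d(w)$ is nonzero.}
Since $[a]=[b]$, we have $[c]=-2[a]$. The integral class of a simple closed curve is zero or primitive, so all three classes vanish. Thus $a,b,c$ are separating and $w\in\mathcal K$. They cut off subsurfaces of genus $p,q,r\geq1$, respectively, with $p+q+r=g$. By Theorem \ref{ThmMorita},
\[
\pm d(w)=2p(q+r)+2q(p+r)-r(p+q)=4pq+r(p+q)>0.
\]

\smallskip
\noindent\textbf{The contradiction.}
Take $y$ and $w'$ from Lemma \ref{Ltwice}. The curves of $w'$ cut off the same genera as those of $w$ and carry the same exponents. So $w'\in\mathcal K$ and $d(w')=d(w)$. Therefore $[\varphi^{-1},y]=\varphi^{-1}y\varphi y^{-1}=ww'$ lies in $\mathcal K$, and
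\[
d([\varphi^{-1},y])=2d(w)\neq0.
\]

Under $ii$, the class $\varphi^{-1}$ has finite order. Under $iii$, every eigenvalue of $\varphi_*$ on $\Lambda^3H/H$ has the form $\lambda_i\lambda_j\lambda_k$ with $i<j<k$. So $\varphi_*^{-1}-1$ is invertible on $U_\Q$ by (R2). In either case Lemma \ref{Lcomm} gives $d([\varphi^{-1},y])=0$, a contradiction. \qed

\begin{proof}[Proof of Theorem \ref{ThmB}]
Propositions \ref{PropRel} and \ref{PropI} and Theorem \ref{ThmC} show that a nontrivial knot has no cosmetic surgery. Hence any orientation-preserving homeomorphism from its exterior to the exterior of another knot in $Y_\varphi$ matches the meridians, and so extends over $Y_\varphi$.

A knot with the same exterior as the trivial knot has reducible exterior. It therefore lies in a ball, and the corresponding knot in $S^3$ has a solid torus as its exterior. Such a knot is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
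With probability tending to $1$, the class $\varphi_n$ is pseudo-Anosov \cite{Ma11}, and then $Y_{\varphi_n}$ is hyperbolic by Thurston's theorem. The walk projects to a random walk on $\Sp(2g,\Z)$. So, with probability tending to $1$, the Galois group of $\Delta_{\varphi_n}$ is the full group $\Z/2\wr S_g$ of permutations of its $2g$ roots that preserve the pairs $\{\lambda,\lambda^{-1}\}$ \cite{JKZ13}.

In that case $\Delta_{\varphi_n}$ is irreducible. This gives $b_1(Y_{\varphi_n})=1$ and (R1), and it shows that no root is $\pm1$. Suppose $\lambda_i\lambda_j\lambda_k=1$ with $i<j<k$. If two of these roots are reciprocal, then the third is $1$. Otherwise some Galois automorphism inverts $\lambda_i$ and fixes the other two, which gives $\lambda_i^2=1$. Both conclusions are false, so (R2) holds and Theorem \ref{ThmB} applies.
\end{proof}

We close with the case that our obstructions do not reach.

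\begin{question}\label{Q1}
Does \eqref{rel} have a solution with $\Delta_\varphi(1)\neq0$ and $w$ of type II?
\end{question}

By Propositions \ref{PropRel} and \ref{PropI}, a negative answer would extend Theorem \ref{ThmB} to all bundles with $b_1=1$. Conversely, a solution would give a cosmetic surgery on a one-crossing knot lying over the pair of pants. That knot is nontrivial, because the pair of pants is $\pi_1$-injective. By Theorem \ref{ThmC}, any solution must have $g\geq3$, monodromy of infinite order, and an Alexander polynomial that fails (R1) or (R2).

\end{document}
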